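\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Irreducible tropical cycles and extremal positive closed currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
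  We first determine which tropical currents are extremal among positive closed
  currents: they are exactly those whose tropical cycle is irreducible and lies
  in no hyperplane. The earlier criterion of Babaee and Babaee--Huh is only
  sufficient, and needs irreducibility at every cell of codimension one. We then
  extend the characterization to all torus-invariant currents directed by a
  measurable field of real planes. Finally, we show that an extremal
  $(1,1)$-current can have a positive definite absolutely continuous part outside
  a set of arbitrarily small measure.
\end{abstract}

\maketitle

\section{Introduction}

In complex geometry, an effective analytic cycle defines a positive closed
current. By a theorem of Lelong \cite{L}, this current spans an extremal ray in
the cone of all such currents precisely when the support of the cycle is
irreducible. Demailly \cite{D1} showed that the cone has further extremal rays,
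for example that of $dd^c\log\max(|z_0|,|z_1|,|z_2|)$ on $\PP^2$. Babaee
\cite{Ba} recognized this example as the current of a tropical line, and
attached a closed current on $(\C^*)^n$ to every tropical cycle in $\R^n$. He
proved, in the form given by Babaee and Huh \cite{BH}, that such a
\textit{tropical current} is extremal if the cycle is locally irreducible,
connected in codimension one, and not contained in a hyperplane. This is one of
the main ingredients in their counterexample to Demailly's Hodge conjecture for
positive currents.

These conditions are not necessary: a single node on a plane tropical curve
already violates them (Example \ref{ex-node}). To our knowledge, the problem of
deciding which tropical currents are extremal has remained open. In the first
part of this paper we solve it in all dimensions and codimensions. The current
of a finite tropical cycle is extremal if and only if the cycle is globally
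irreducible in the sense of \cite{GKM,GS} and lies in no hyperplane, and it is
then the only closed current of order zero on its support, up to a factor
(Theorem \ref{main}). For fans this means that extremality can be read off from
the nef cone of a toric variety (Corollary \ref{toric}). The proof identifies
the closed currents over a polyhedral complex with balanced weights whose values
are measures (Proposition \ref{structure}). Studying these currents through
their Fourier coefficients is an idea of \cite{D1,Ba,BH}. We treat each
coefficient as a weight on the whole complex, which makes local hypotheses
unnecessary.

The second part concerns currents that are invariant under the compact torus but
have no polyhedral structure. We characterize the extremal ones among those that
are directed by a measurable field of real planes (Theorem \ref{directed}). This
covers the currents of all convex functions with singular Hessian (Corollary
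\ref{convex}). Finally, we apply the first part to infinite Voronoi diagrams and
find that an extremal current need not be directed by any plane field
(Proposition \ref{lusin}).

\section{(Extremal) closed currents over tropical cycles}

In this section we describe all closed currents of order zero and bidimension
$(p,p)$ lying over a $p$-dimensional polyhedral complex. To do so we split the
condition of being closed into a balancing condition and an invariance
condition. The characterization of extremal tropical currents will follow from
this description.

Throughout the paper we fix integers $0<p<n$ and an open set $U\subset\R^n$.
Only Proposition \ref{lusin} needs the case $U\neq\R^n$.

\begin{definition}[Weights and tropical cycles] \label{def-cycle}
  A \textit{complex} $X$ is a non-empty polyhedral complex of pure dimension $p$
  that is contained in $U$ and locally finite in $U$, and such that the linear
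  space $V_\sigma$ parallel to each cell $\sigma$ is rational. Its cells of
  dimensions $p$ and $p-1$ are called \textit{facets} and \textit{ridges}, and
  its support is denoted $|X|$. We set $\Lambda_\sigma=V_\sigma\cap\Z^n$. For a
  ridge $\tau$ of a facet $\sigma$, let $v_{\sigma/\tau}\in\Lambda_\sigma$
  represent the generator of $\Lambda_\sigma/\Lambda_\tau$ pointing into
  $\sigma$.
  \begin{enumerate}
  \item A map $w$ from the facets to a real vector space $W$ is a
    \textit{balanced weight} if for every ridge $\tau$
    \[ \sum_{\sigma>\tau} w(\sigma)\otimes v_{\sigma/\tau}=0
       \quad\text{in } W\otimes(\R^n/V_\tau). \]
  \item A \textit{tropical cycle} $(X,w)$ is a complex with a balanced weight
    whose values are positive real numbers.
  \item The cycle is \textit{irreducible} if every real balanced weight on $X$
    is a multiple of $w$. It is \textit{non-degenerate} if the spaces $V_\sigma$
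    span $\R^n$.
  \end{enumerate}
\end{definition}

\begin{remark}[About irreducibility] \label{rem-irr}
  For fans with integer weights, irreducibility was introduced in \cite{GKM} as
  the absence of a non-zero cycle of the same dimension with smaller support.
  This agrees with Definition \ref{def-cycle} by \cite[Lemma 2.20]{GS}. A cycle
  is called \textit{locally irreducible} if the balancing condition at each
  ridge determines the adjacent weights up to a common factor. If in addition
  any two facets can be joined through ridges, then this factor propagates and
  the cycle is irreducible \cite[Lemma 2.23]{GS}.

  We note two consequences of irreducibility. First, every balanced weight with
  values in $W$ has the form $\sigma\mapsto w(\sigma)\,\mu$ for a single
  $\mu\in W$, as one sees by applying linear forms on $W$. Second, $|X|$ is
  connected, since each component carries a balanced weight. So an irreducible
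  cycle is non-degenerate if and only if it lies in no affine hyperplane.
\end{remark}

\begin{definition}[Positive and extremal currents]
  We write points of $(\C^*)^n$ as $z=\exp\zeta$ with $\zeta=x+i\theta$, where
  $x=\Log z\in\R^n$ and $\theta\in S:=(\R/2\pi\Z)^n$. Let $d\theta$ be the Haar
  probability measure on $S$. By a \textit{current} we mean a complex current of
  order zero and bidimension $(p,p)$ on $\Log^{-1}(U)=U\times S$. It is a matrix
  $R=(R_{IJ})$ of complex Radon measures, indexed by $p$-element subsets of
  $\{1,\dots,n\}$, and acts on test forms by
  \[ \Big\langle R,\; i^{p^2}\sum_{I,J} f_{IJ}\,d\zeta_I\wedge d\bar\zeta_J
     \Big\rangle=\sum_{I,J}\int f_{IJ}\,dR_{IJ}. \]
  It is \textit{positive} if $R(\alpha):=\sum\alpha_I\bar\alpha_J R_{IJ}$ is a
  non-negative measure for every decomposable complex $p$-covector $\alpha$. The
  matrices $(\alpha_I\bar\alpha_J)$ span the space of all matrices
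  \cite[Chapter III, \S1]{D2}, so each $R_{IJ}$ is a fixed linear combination of
  finitely many $R(\alpha)$.

  A non-zero positive closed current $T$ is \textit{extremal} if every closed
  current $R$ with $0\le R\le T$ is a multiple of $T$. It is \textit{strongly
  extremal} if every closed current whose support is contained in that of $T$ is
  a multiple of $T$. The second property implies the first.
\end{definition}

\begin{construction}[Directed and tropical currents] \label{constr}
  A \textit{plane field} is a Borel map $\xi$ from $U$ to the non-zero
  decomposable vectors in $\bigwedge^p\R^n$ such that $|\xi|$ and $1/|\xi|$ are
  locally bounded. Let $V_x\subset\R^n$ be the plane of $\xi(x)$. For a complex
  Radon measure $m$ on $U\times S$ we denote by $[m,\xi]$ the current with
  coefficients $\xi_I\xi_J\,m$, and say that it is \textit{directed} by $\xi$.
  It does not depend on the sign of $\xi$, and it is positive exactly if
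  $m\ge0$.

  For a cell $\sigma$ of a complex $X$, let $\xi_\sigma$ be a generator of the
  top exterior power of $\Lambda_\sigma$, and let $\lambda_\sigma$ be the
  Lebesgue measure on $\sigma$ normalized by $\Lambda_\sigma$. Fix a plane field
  $\xi_X$ that equals $\xi_\sigma$ on the relative interior $\sigma^\circ$ of
  each facet. The \textit{tropical current} of a weight $w$ is
  \[ T_w=\Big[\sum_\sigma w(\sigma)\,\lambda_\sigma\otimes d\theta,\;
     \xi_X\Big]. \]
  Parametrizing the translates of the subtorus $\exp(V_\sigma\otimes\C)$ by a
  basis of $\Lambda_\sigma$, we see that the summand for $\sigma$ is a weighted
  average of the integration currents along their parts over $\sigma$. So $T_w$
  is the current of \cite{Ba,BH}, up to a positive constant and the sign
  convention for $\Log$.
\end{construction}

The next lemma is a form of the support theorems for normal currents, see
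\cite[Chapter III, \S2]{D2}.

\begin{lemma}[Closed currents over $X$ are directed] \label{tangent}
  Let $R$ be a closed current supported on $\Log^{-1}|X|$. Then $R=[m,\xi_X]$
  for a measure $m$ concentrated on the union of the sets
  $\sigma^\circ\times S$, where $\sigma$ runs over the facets.
\end{lemma}

\begin{proof}
  Let $\ell$ be an affine function of $x$. Choose a smooth function
  $\chi:\R\to\R$ with compact support and $\chi'(0)=1$. As $\varepsilon\to0$ the
  currents $\varepsilon\chi(\ell/\varepsilon)R$ tend to zero, and hence so do
  their differentials $\chi'(\ell/\varepsilon)\,d\ell\wedge R$. By dominated
  convergence we get $\mathbf 1_{\{\ell=0\}}\,d\ell\wedge R=0$. Separating
  bidegrees, the same holds with $\partial\ell$ or $\bar\partial\ell$ in place
  of $d\ell$.

  Regard $R$ as a measure with values in
  $\bigwedge^p\C^n\otimes\bigwedge^p\C^n$. We have shown that its restriction to
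  $\{\ell=0\}$ is killed by contraction with the linear part of $\ell$ in either
  factor. Apply this to the affine functions vanishing on a cell $\sigma$. Then
  the restriction of $R$ to $\sigma\times S$ has values in
  $\bigwedge^pV_\sigma\otimes\bigwedge^pV_\sigma\otimes\C$. This space is zero
  if $\dim\sigma<p$, and is spanned by $\xi_\sigma\otimes\xi_\sigma$ otherwise.
\end{proof}

We now write out what it means for a directed current to be closed. For a subset
$K$ with $p-1$ elements let $u_K(x)\in\R^n$ be the vector determined by
\[ \ell(u_K)=\langle\ell\wedge dx_K,\xi\rangle
   \quad\text{for all linear forms }\ell. \]
As $\xi(x)$ is decomposable, the vectors $u_K(x)$ span $V_x$. We call a complex
Radon measure $\rho$ on $U$ \textit{balanced} for $\xi$ if
\begin{equation} \label{eq-bal}
  \int\xi_J\,(u_K\cdot\nabla F)\,d\rho=0
  \quad\text{for all } J,K \text{ and all } F\in C_c^\infty(U).
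\end{equation}
For a measure $m$ on $U\times S$ and $\nu\in\Z^n$, let $m_\nu$ be the
push-forward of $e^{-i\nu\cdot\theta}m$ to $U$. These Fourier coefficients
determine $m$.

\begin{proposition}[Splitting the closedness condition] \label{split}
  The current $[m,\xi]$ is closed if and only if for all $\nu\in\Z^n$
  \begin{enumerate}
  \item the measure $m_\nu$ is balanced for $\xi$, and
  \item it is concentrated on the set $\{x: V_x\subset\nu^\perp\}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The current is closed if and only if it vanishes on the forms
  $\partial(f\,d\zeta_K\wedge d\bar\zeta_J)$ and
  $\bar\partial(f\,d\zeta_J\wedge d\bar\zeta_K)$ for all $J$, $K$, and test
  functions $f$. This means that
  \[ \int\xi_J\;u_K\cdot(\nabla_x f\mp i\,\nabla_\theta f)\,dm=0 \]
  for both signs. The Fourier series of $f$ in $\theta$ converges in the
  $C^1$-norm, with supports in a fixed compact set. So it suffices to take
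  $f=F(x)\,e^{-i\nu\cdot\theta}$, in which case the two equations become
  \[ \int\xi_J\,(u_K\cdot\nabla F)\,dm_\nu\;\mp\;
     \int\xi_J\,(u_K\cdot\nu)\,F\,dm_\nu=0. \]
  They hold exactly if both integrals vanish. For the first one this is (a). For
  the second one it says that $u_K\cdot\nu=0$ for all $K$ almost everywhere with
  respect to $|m_\nu|$, since $\xi$ is nowhere zero. This is (b).
\end{proof}

The following lemma says that tropical currents are closed exactly for balanced
weights, as shown in \cite{Ba,BH}. We include the short computation.

\begin{lemma}[Balanced measures on a complex] \label{stokes}
  Let $\rho$ be a complex Radon measure concentrated on the relative interiors
  of the facets of $X$. Then $\rho$ is balanced for $\xi_X$ if and only if
  $\rho=\sum_\sigma w(\sigma)\lambda_\sigma$ for a complex balanced weight $w$.
\end{lemma}

\begin{proof}
  Apply \eqref{eq-bal} to functions whose support meets $|X|$ only in
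  $\sigma^\circ$. This shows that all first derivatives of a balanced measure
  along $V_\sigma$ vanish on $\sigma^\circ$. So in both directions we may assume
  that $\rho=\sum_\sigma w(\sigma)\lambda_\sigma$ for some numbers $w(\sigma)$.

  For a ridge $\tau$ of $\sigma$ we have
  $\xi_\sigma=\pm v_{\sigma/\tau}\wedge\xi_\tau$, and thus
  $u_K\equiv\pm(\xi_\tau)_K\,v_{\sigma/\tau}$ modulo $V_\tau$ on $\sigma^\circ$,
  with the same sign. By the divergence theorem on each facet, the integral in
  \eqref{eq-bal} therefore equals
  \[ -\sum_\tau(\xi_\tau)_K\,
     \Big(\sum_{\sigma>\tau}w(\sigma)\,v_{\sigma/\tau}\wedge\xi_\tau\Big)_J
     \int_\tau F\,d\lambda_\tau. \]
  It vanishes for all $J,K,F$ if and only if the inner sum vanishes for every
  ridge $\tau$, which is the balancing condition.
\end{proof}

For a cell $\sigma$, let $S_\sigma\subset S$ be the image of $V_\sigma$. It is a
closed subtorus.

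\begin{proposition}[Closed currents as measure-valued weights] \label{structure}
  The closed currents supported on $\Log^{-1}|X|$ are exactly the currents
  \[ R=\Big[\sum_\sigma\lambda_\sigma\otimes\mu_\sigma,\;\xi_X\Big], \]
  where $\sigma\mapsto\mu_\sigma$ is a balanced weight with values in the
  complex measures on $S$, and each $\mu_\sigma$ is invariant under $S_\sigma$.
  The $\mu_\sigma$ are determined by $R$, and $R$ is positive if and only if all
  $\mu_\sigma$ are non-negative.
\end{proposition}

\begin{proof}
  Let $R$ be closed, and write $R=[m,\xi_X]$ as in Lemma \ref{tangent}. By
  Proposition \ref{split} (a) and Lemma \ref{stokes}, each $m_\nu$ is a multiple
  of $\lambda_\sigma$ on $\sigma^\circ$. Pick a compact set
  $B\subset\sigma^\circ$ with $\lambda_\sigma(B)>0$ and put
  $\mu_\sigma(A)=m(B\times A)/\lambda_\sigma(B)$. Then $m$ and
  $\lambda_\sigma\otimes\mu_\sigma$ have the same Fourier coefficients over
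  $\sigma^\circ$, so they agree there.

  Now let $m=\sum_\sigma\lambda_\sigma\otimes\mu_\sigma$ for arbitrary measures
  $\mu_\sigma$, so that
  $m_\nu=\sum_\sigma\hat\mu_\sigma(\nu)\,\lambda_\sigma$. By Lemma \ref{stokes},
  condition (a) of Proposition \ref{split} says that
  $\sigma\mapsto\hat\mu_\sigma(\nu)$ is balanced for every $\nu$, i.e.\ that
  $\sigma\mapsto\mu_\sigma$ is balanced. Condition (b) says that
  $\hat\mu_\sigma(\nu)=0$ unless $\nu\perp V_\sigma$, i.e.\ that $\mu_\sigma$ is
  invariant under $S_\sigma$. The last two assertions are clear from
  Construction \ref{constr}.
\end{proof}

We can now prove the main result.

\begin{theorem}[Extremal tropical currents] \label{main}
  For a tropical cycle $(X,w)$ consider the following statements.
  \begin{enumerate}
  \item The cycle is irreducible and non-degenerate.
  \item The current $T_w$ is strongly extremal.
  \item The current $T_w$ is extremal.
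  \end{enumerate}
  Then \textup{(a)} $\Rightarrow$ \textup{(b)} $\Rightarrow$ \textup{(c)}. If
  $X$ has finitely many cells, all three are equivalent.
\end{theorem}

\begin{proof}
  (a) $\Rightarrow$ (b): Let $R$ be a closed current supported on
  $\Log^{-1}|X|$, with weight $(\mu_\sigma)$ as in Proposition \ref{structure}.
  By Remark \ref{rem-irr} we have $\mu_\sigma=w(\sigma)\,\mu$ for one measure
  $\mu$ on $S$. As no $w(\sigma)$ is zero, $\mu$ is invariant under all tori
  $S_\sigma$. These generate $S$ because the cycle is non-degenerate. Hence
  $\mu$ is a multiple of $d\theta$, and $R$ is a multiple of $T_w$.

  (b) $\Rightarrow$ (c): If $0\le R\le T_w$, then all $R(\alpha)$ vanish outside
  the support of $T_w$, and so does $R$.

  (c) $\Rightarrow$ (a) for finite $X$: Let $w'$ be a real balanced weight. For
  small $\varepsilon>0$ both weights $w\pm\varepsilon w'$ are positive, and
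  $2T_w=T_{w+\varepsilon w'}+T_{w-\varepsilon w'}$. So $w'$ is a multiple of
  $w$. If the cycle were degenerate, then by rationality some non-zero
  $\nu\in\Z^n$ would be orthogonal to all $V_\sigma$. By Proposition
  \ref{structure} the weights
  \[ \mu_\sigma^\pm=w(\sigma)\,\big(1\pm\cos(\nu\cdot\theta)\big)\,d\theta \]
  would then give two non-proportional positive closed currents with sum $2T_w$.
\end{proof}

\begin{remark}[Other notions of positivity]
  The currents in the last step of the proof are all strongly positive. So the
  theorem remains true if extremality is understood in the smaller cone of
  strongly positive closed currents.
\end{remark}

For the rest of this section let $U=\R^n$, and let all complexes be finite. If
$h$ is a tropical polynomial, then $dd^c(h\circ\Log)$ is a positive multiple of
the current of its tropical hypersurface \cite{Ba}.

\begin{example}[A curve with a node] \label{ex-node}
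  Let $h=\max(0,\,x_1,\,x_2,\,x_1+x_2,\,2x_1+2x_2-1)$. Its tropical curve has
  two $3$-valent vertices $(1,0)$ and $(0,1)$, which are joined to each other
  and to a $4$-valent vertex at the origin. At the origin the horizontal and the
  vertical weights can be chosen independently. So the curve is not locally
  irreducible, and the criterion of \cite{Ba,BH} does not apply. Together with
  the two other vertices however, balancing forces all weights to be equal.
  Hence
  \[ dd^c\log\max\big(1,|z_1|,|z_2|,|z_1z_2|,e^{-1}|z_1z_2|^2\big) \]
  is strongly extremal. \hfill $\circ$
\end{example}

Let $Y$ be a smooth projective toric variety with fan $\Sigma$. By \cite{FS}, the
real balanced weights on the $p$-dimensional cones of $\Sigma$ form the group
$H^{2(n-p)}(Y,\R)$, the value on a cone being the degree of the class on the
corresponding orbit closure. The non-negative weights form the \textit{nef cone}.

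\begin{corollary}[Toric varieties] \label{toric}
  For every tropical cycle $(X,w)$, the extension $\overline T_w$ of $T_w$ by
  zero is a positive closed current on $Y$. It is extremal on $Y$ if and only if
  the cycle is irreducible and non-degenerate.

  In particular, if $w\ne0$ is a nef class on $Y$, then $\overline T_w$ is
  extremal if and only if $w$ spans an extremal ray of the nef cone and the
  cones in its support span $\R^n$.
\end{corollary}

\begin{proof}
  A toric projective embedding gives a K\"ahler form on $Y$ whose restriction to
  the torus is $dd^c(\psi\circ\Log)$, where $\psi(x)=\log\sum_a e^{2a\cdot x}$
  is a finite sum over lattice points. This function is strictly convex with
  bounded gradient. Up to a constant, the mass of $T_w$ over a facet $\sigma$ is
  the integral of the Hessian determinant of $\psi|_\sigma$. This is the volume
  of the image of the gradient of $\psi|_\sigma$, and hence finite.

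  By the Skoda--El Mir theorem \cite[Chapter III, \S2]{D2}, a positive closed
  current of finite mass on the torus extends by zero to a positive closed
  current on $Y$. Conversely, a positive current below $\overline T_w$ has no
  mass on the boundary. So restriction identifies the positive closed currents
  below $\overline T_w$ with those below $T_w$, and Theorem \ref{main} applies.

  The nef cone is the intersection of a linear space with an orthant. Thus $w$
  spans an extremal ray exactly if all balanced weights on its support are
  multiples of $w$.
\end{proof}

Recall that a polytope is \textit{indecomposable} if all its real Minkowski
summands are translates of multiples of it.

\begin{corollary}[Newton polytopes]
  Let $P\subset\R^n$ be a lattice polytope of positive dimension. The current
  $dd^c\log\max_{a\in P\cap\Z^n}|z^a|$ is extremal on $(\C^*)^n$ if and only if
  $P$ is indecomposable and $\dim P\ge2$.
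\end{corollary}

\begin{proof}
  The cycle consists of the normal cones of the edges of $P$, weighted by their
  lattice lengths. Its non-negative balanced weights are the edge lengths of the
  Minkowski summands of dilates of $P$, and determine them up to translation
  \cite{M}. So it is irreducible if and only if $P$ is indecomposable. It is
  degenerate if and only if all edges of $P$ are parallel.
\end{proof}

In codimension one we can also list the extremal currents over $X$ that are not
tropical.

\begin{proposition}[All extremal currents over a hypersurface] \label{codim1}
  Let $p=n-1$. An extremal positive closed current supported on $\Log^{-1}|X|$
  is either the current of an irreducible non-degenerate tropical cycle, or a
  multiple of the integration current along a hypersurface $\{z^\nu=c\}$ with
  $\nu\in\Z^n$ primitive and $c\in\C^*$.
\end{proposition}

\begin{proof}
  Let $(\mu_\sigma)$ be the weight of the current $R$, and put
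  $w(\sigma)=\mu_\sigma(S)$. If $\mu_\sigma=w(\sigma)\,d\theta$ for all
  $\sigma$, we apply Theorem \ref{main} to the support of $w$.

  Otherwise let $H$ be the affine hyperplane spanned by a facet for which this
  fails, with primitive normal vector $\nu$. For the facets in $H$, only the
  coefficients $\hat\mu_\sigma(k\nu)$ with $k\in\Z$ can be non-zero. If $k\ne0$,
  the balanced weight $\sigma\mapsto\hat\mu_\sigma(k\nu)$ vanishes on all facets
  that are not parallel to $H$. So its part in $H$ is balanced on its own, and by
  Lemma \ref{stokes} and \eqref{eq-bal} it defines a translation invariant
  measure on $H$. As this measure is non-zero for some $k$, it follows that $H$
  is a union of facets. Moreover, on these facets we have
  $\mu_\sigma=w(\sigma)\,d\theta+\mu'$ with $\mu'$ independent of $\sigma$.

  Let $\mu\ne0$ be the smallest of these measures. The weight that equals $\mu$
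  on $H$ and zero elsewhere gives a positive closed current below $R$, so $R$ is
  a multiple of it. By extremality, $\mu$ is concentrated on a single coset of
  the torus $\{\theta: e^{i\nu\cdot\theta}=1\}$. This is the second case.
\end{proof}

In higher codimension there are more possibilities. In particular, the average
of an extremal current over $S$ need not be irreducible.

\begin{example}[Gluing two cycles along a set of phases]
  Let $X\subset\R^3$ consist of the five rays generated by
  \[ e_3,\quad -e_1-e_2-e_3,\quad e_1,\quad e_2,\quad e_1+e_2. \]
  Let $A$ be a Borel subset of the circle such that both $A$ and its complement
  have positive measure, and put $a=\mathbf 1_A(\theta_3)$. The densities
  $(1,1,a,a,1-a)$ satisfy the conditions of Proposition \ref{structure}, so they
  define a positive closed current $R_A$.

  A positive closed current below $R_A$ has bounded densities $h_1,\dots,h_5$.
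  Balancing gives $h_1=h_2=h_3+h_5$ and $h_3=h_4$. By the invariance conditions,
  $h_1$ then depends only on $\theta_1-\theta_2$, and $h_3$ only on $\theta_3$.
  For $\theta_3\in A$ we have $h_5=0$ and thus $h_1=h_3$, so $h_1$ is a constant
  $c$ by Fubini's theorem. For $\theta_3\notin A$ we have $h_3=0$. Hence
  $h_3=ca$ and $h_5=c(1-a)$.

  Thus $R_A$ is extremal, although its average over $S$ is the current of a
  reducible cycle. It is not strongly extremal, since all the $R_A$ have the
  same support. \hfill $\circ$
\end{example}

\section{Extremal torus-invariant currents without polyhedral structure}

Proposition \ref{split} uses neither rationality nor any regularity of the plane
field. In this section we use this to extend Theorem \ref{main} to all directed
currents that are invariant under $S$. Their support can be all of $(\C^*)^n$, so
Lemma \ref{tangent} has to be replaced by a pointwise argument. Afterwards we
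show that there are also invariant extremal currents that are not directed.

\begin{lemma}[Currents below a directed current] \label{below}
  Let $m\ge0$, and let $R$ be a current with $0\le R\le[m,\xi]$. Then
  $R=[hm,\xi]$ for a Borel function $0\le h\le1$.
\end{lemma}

\begin{proof}
  We have $0\le R(\alpha)\le|\alpha(\xi)|^2\,m$ for all decomposable $\alpha$.
  So $R=r\,m$ for a matrix-valued density $r$. Using a countable dense set of
  covectors we see that, at almost every point,
  $0\le r(\alpha)\le|\alpha(\xi)|^2$ for all decomposable $\alpha$.

  Fix such a point. Choose a basis of $\R^n$ whose first $p$ vectors have wedge
  product $\xi$, and let $\ell_1,\dots,\ell_n$ be the dual basis. The
  decomposable covectors with $\alpha(\xi)=1$ are
  \[ \alpha=\bigwedge_{j\le p}\Big(\ell_j+\sum_{k>p}t_{jk}\,\ell_k\Big)
     \quad\text{with } t_{jk}\in\C. \]
  On them $r(\alpha)$ is a bounded polynomial in the real and imaginary parts of
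  the $t_{jk}$, and hence a constant $h$. By homogeneity and continuity,
  $r(\alpha)=h\,|\alpha(\xi)|^2$ for all decomposable $\alpha$. This means that
  $r_{IJ}=h\,\xi_I\xi_J$.
\end{proof}

\begin{theorem}[Extremal directed currents] \label{directed}
  Let $\xi$ be a plane field, and let $\rho\ne0$ be a non-negative measure that
  is balanced for $\xi$. The positive closed current
  $T=[\rho\otimes d\theta,\xi]$ is extremal if and only if
  \begin{enumerate}
  \item every $g\in L^\infty(\rho)$ for which $g\rho$ is balanced is constant,
    and
  \item there is no non-zero $\nu\in\Z^n$ with $V_x\subset\nu^\perp$ for
    $\rho$-almost all $x$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  ``$\Rightarrow$'': The equations \eqref{eq-bal} are real, so if (a) fails then
  it fails for a real $g$ with $|g|\le1$. If (b) fails we take
  $g=\cos(\nu\cdot\theta)$ instead. In both cases the currents $(1\pm g)T$ are
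  closed by Proposition \ref{split}. They are positive, not proportional, and
  add up to $2T$.

  ``$\Leftarrow$'': Let $R$ be closed with $0\le R\le T$. By Lemma \ref{below}
  we have $R=hT$ for a bounded function $h$. Put
  $h_\nu(x)=\int h(x,\theta)\,e^{-i\nu\cdot\theta}\,d\theta$. By Proposition
  \ref{split} (a) the measure $h_\nu\rho$ is balanced, so $h_\nu$ is constant.
  For $\nu\ne0$ it vanishes on a set of positive measure, by Proposition
  \ref{split} (b) and our second assumption. Hence $h_\nu=0$ for all $\nu\ne0$,
  and $h$ is constant.
\end{proof}

From now on let $p=n-1$. A non-affine convex function $\phi$ on $\R^n$ is called
\textit{extremal} if, whenever it is a sum of two convex functions, both are
multiples of $\phi$ up to affine functions.

\begin{corollary}[Convex functions] \label{convex}
  Let $\phi$ be a non-affine convex function on $\R^n$ whose Hessian measure
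  $D^2\phi$ is singular with respect to Lebesgue measure. Then
  $dd^c(\phi\circ\Log)$ is extremal if and only if $\phi$ is extremal and is
  not, up to an affine function, a function of $\nu\cdot x$ for some
  $\nu\in\Z^n$.
\end{corollary}

\begin{proof}
  By Alberti's theorem \cite{A}, the singular part of the derivative of a map of
  locally bounded variation has rank one. Applied to $\nabla\phi$, this gives
  $D^2\phi=(a\otimes a)\,\rho$ for a measure $\rho\ge0$ and a Borel field $a$ of
  unit vectors. The current is a positive multiple of
  $i\sum\partial_j\partial_k\phi\;d\zeta_j\wedge d\bar\zeta_k$, so it is
  directed by the hyperplanes $V_x=a(x)^\perp$.

  Its product with a bounded real function $g(x)$ is closed if and only if the
  rows of the symmetric matrix $g\,D^2\phi$ are curl-free, i.e.\ if and only if
  this matrix is the Hessian of a distribution. Moreover, every convex summand of
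  $\phi$ has Hessian $g\,D^2\phi$ with $0\le g\le1$. So condition (a) of Theorem
  \ref{directed} says that $\phi$ is extremal. Condition (b) fails exactly if
  $a$ is almost everywhere parallel to some $\nu\in\Z^n$, which is the excluded
  case.
\end{proof}

\begin{example}[Irrational hyperplanes]
  For $a\in\R^n\setminus\{0\}$ the function $|a\cdot x|$ is extremal. So
  $dd^c|a\cdot\Log z|$ is extremal if and only if $a$ is not proportional to an
  integer vector. Thus only rational hyperplanes obstruct extremality.
  \hfill $\circ$
\end{example}

Every extremal $(1,1)$-current considered so far has rank one almost everywhere
with respect to its trace measure. Our last result shows that this is not forced
by extremality. Its proof builds on the observation of Johansen and Bronshtein
\cite{J,Br} that generic piecewise linear convex functions are extremal.

\begin{proposition}[Extremal currents of full rank] \label{lusin}
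  Let $U\subset\R^n$ be open, dense, and connected, with non-empty complement
  $K$. There is a convex function $\phi$ on $\R^n$ such that
  $T=dd^c(\phi\circ\Log)$ is extremal on all of $(\C^*)^n$, and such that the
  absolutely continuous part of $T$ equals the K\"ahler form $dd^c|\Log z|^2$
  almost everywhere on $\Log^{-1}(K)$.
\end{proposition}

Note that $U$ can have arbitrarily small measure: take a union of sufficiently
thin neighborhoods of the segments from the origin to the points of $\Q^n$.

\begin{proof}
  Put $\delta(x)=\min(1,\dist(x,K))$. Choose a set $N\subset U\cap\Q^n$, locally
  finite in $U$, with no three points on a line and no four on a circle, such
  that $\dist(x,N)\le\delta(x)/4$ for all $x\in U$. To find it, we pick one
  point after the other from the members of a sufficiently fine locally finite
  cover of $U$ by balls. As $U$ is dense, the inequality holds on all of $\R^n$.
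  Now set
  \[ \phi(x)=\sup_{a\in N}\,(2a\cdot x-|a|^2)=|x|^2-\dist(x,N)^2. \]
  At a Lebesgue density point $x_0$ of $K$ we have
  \[ 0\le|x|^2-\phi(x)\le\dist(x,K)^2=o(|x-x_0|^2). \]
  By Alexandrov's theorem \cite[Section 6.4]{EG}, a convex function has a second
  order expansion almost everywhere, with Hessian the density of the absolutely
  continuous part of its Hessian measure. This proves the second assertion.

  Next we study $T$ over $U$. A point $x$ in the Voronoi cell of $a\in N$
  satisfies $4|x-a|\le\delta(x)\le\delta(a)+|x-a|$, so this cell is a compact
  subset of $U$. The cells cover $U$ and are locally finite there. Hence they are
  rational polytopes, and their boundaries form a complex $X$ in $U$. The
  function $\phi$ is affine on each cell and bends along each facet. By
  Proposition \ref{structure}, the restriction of the invariant current $T$ to
  $\Log^{-1}(U)$ is therefore the current of a tropical cycle $(X,w)$.

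  The points of $N$ nearest to an interior point of a ridge lie on a circle, so
  there are exactly three of them. Thus every ridge lies in three pairwise
  non-parallel facets, and the cycle is locally irreducible. Any two facets of
  one Voronoi cell can be joined through ridges, and any two Voronoi cells can
  be joined through facets because $U$ is connected. So the cycle is irreducible
  by Remark \ref{rem-irr}. It is non-degenerate since the cells are bounded.

  Now let $R$ be a closed current on $(\C^*)^n$ with $0\le R\le T$. By Theorem
  \ref{main} we have $R=cT$ over $U$ for a constant $c$, and it remains to
  extend this equality over $K$. Pull everything back to $\C^n$ by the
  exponential map. There $R=dd^cu$ and $T-R=dd^cu'$ for plurisubharmonic
  functions with $u+u'=\phi(x)$. Both are upper semicontinuous and their sum is
  continuous, so $u$ is continuous. Hence $h=u-c\,\phi(x)$ is continuous on
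  $\C^n$ and pluriharmonic on the tube $U+i\R^n$.

  By Bochner's theorem \cite[Theorem 2.5.10]{H}, holomorphic functions on a
  connected tube extend to its convex hull, which here is $\C^n$. So
  $\partial h$ extends to a closed holomorphic $1$-form $dG$ on $\C^n$. The
  continuous function $h-2\operatorname{Re}G$ is constant on the dense connected
  tube, and therefore everywhere. We conclude that $R-cT=dd^ch=0$.
\end{proof}

Our arguments do not characterize extremality for invariant currents that are
not directed. Already in codimension one they leave the following open.

\begin{question}
  Does Corollary \ref{convex} hold without the assumption that $D^2\phi$ is
  singular?
\end{question}

\end{document}
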